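# Random products of cocycles generically have simple and continuous Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezerra and Poletti proved that random products of quasi-periodic cocycles generically have simple and continuous Lyapunov spectrum in dimension 2, and in higher dimension when one of the cocycles is diagonal. We remove the diagonal hypothesis. In every dimension and every regularity class, the conclusion holds on a $C^0$-open set whose complement has infinite codimension. We also replace the rotations by arbitrary jointly ergodic measure-preserving homeomorphisms. The good set is then always $C^0$-open and $C^0$-dense. It is $C^r$-dense if, for instance, one of the maps is ergodic or two of them commute. For Schrödinger cocycles on strips, an open and dense set of potentials has simple spectrum at all energies simultaneously.

## 1. Introduction

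### Setting

Let $M$ be a compact metric space with a Borel probability $\mu$. Let $f_0,\dots,f_k$, with $k\ge1$, be homeomorphisms preserving $\mu$. We always assume that they are *jointly ergodic*: a set invariant under all of them has measure 0 or 1.

Let $L$ be $GL_d(\mathbb R)$, $SL_d(\mathbb R)$ or, for even $d$, $Sp_d(\mathbb R)$, where $d\ge2$. Put $\mathcal C^r=C^r(M,L)^{k+1}$. When $r>0$, $M$ is a smooth manifold, analytic if $r=\omega$.

Let $A=(A_0,\dots,A_k)\in\mathcal C^0$ and let $p$ be a probability vector with all $p_i>0$. The *random product* is the cocycle $(\omega,x)\mapsto A_{\omega_0}(x)$ over the ergodic system
$$T(\omega,x)=(\sigma\omega,f_{\omega_0}x)\quad\text{on}\quad(\{0,\dots,k\}^{\mathbb Z}\times M,\ p^{\mathbb Z}\times\mu).$$
Its iterates are $A^n(\omega,x)$ and its Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_d$.

In the *quasi-periodic case*, $M$ is a torus of any positive dimension, $\mu$ is Haar measure and $f_i(x)=x+\theta_i$. Joint ergodicity means that the $\theta_i$ generate a dense subgroup.

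### Previous results

Bezerra and Poletti [BP] treat the circle, with $\theta_0$ irrational.

* For $SL_2(\mathbb R)$, and for scalar Schrödinger cocycles at a fixed energy, they find a $C^0$-open and $C^r$-dense set of continuity points with positive exponent (their Theorems A and B).
* For $d>2$ they find a $C^r$-dense set of continuity points with simple spectrum **among tuples with $A_0$ diagonal**. This set is $C^1$-open if $r\ge1$ (their Theorem C).

For $d>2$ they use the criterion of Poletti and Viana [PV], which requires a single quasi-periodic cocycle to have simple spectrum. As far as I know, smooth density of that property is open for $d\ge3$; see [WXZ] for a partial result.

Later work gives criteria for positivity and regularity.

* Cai, Duarte and Klein [CDK1] give criteria for positivity and continuity of $\lambda_1$. These apply at all energies to certain scalar Schrödinger models. See [LCZ1] for extensions.
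* Bezerra, Sánchez and Tall [BST] and Tall [Ta] prove analyticity in the probabilities, assuming simplicity.
* Liu, Chen and Zheng [LCZ2] prove Hölder continuity of $\lambda_1$, assuming quasi-irreducibility and $\lambda_1>\lambda_2$. The recent preprint [CDK2], whose text was not available to me, also concerns these cocycles.

The principle that Zariski density implies simplicity is due to Guivarc'h–Raugi [GR] and Gol'dsheid–Margulis [GM]. Cocycle versions are given by Eskin–Matheus [EM] and Bader–Furman [BF]. I know of no earlier result that removes the diagonal hypothesis from the genericity theorem of [BP].

### New results

Let $G=Sp_d(\mathbb R)$ in the symplectic case and $G=SL_d(\mathbb R)$ otherwise. Let $\mathfrak g$ be its Lie algebra. Through the standard and adjoint representations, $L$ acts on the compact space
$$X=\mathbb P(\mathbb R^d)\ \sqcup\bigsqcup_{0<j<\dim\mathfrak g}\mathrm{Gr}_j(\mathfrak g).$$
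An *invariant family* for $A$ is a measurable map $x\mapsto m_x\in\mathrm{Prob}(X)$ such that $A_i(x)m_x=m_{f_ix}$ for all $i$ and almost every $x$. Define
$$\mathcal U=\{A\in\mathcal C^0:\ A\text{ has no invariant family}\}.$$
This set does not depend on $p$.

**Theorem 1 (arbitrary base).** *The set $\mathcal U$ is open and dense in $\mathcal C^0$. For every $A\in\mathcal U$ and every $p$ we have $\lambda_1>\dots>\lambda_d$, and all exponents are continuous at $(A,p)$ in the $C^0$ topology.*

**Theorem 2 (smooth and analytic density).** *Assume one of the following.*

* *(a) Some nontrivial reduced word in the $f_i^{\pm1}$ has a set of fixed points of positive measure. This holds if two of the maps commute.*
* *(b) After relabelling, the family $(f_i)_{i\ne1}$ has an ergodic component of positive measure. This holds if $f_0$ is ergodic.*
* *(c) $L=SL_2(\mathbb R)$.*

*Then $\mathcal U\cap\mathcal C^r$ is dense in $\mathcal C^r$ for every $r\in[0,\infty]\cup\{\omega\}$.*

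*Suppose also that $\mu$ has no atoms. In case (a), the complement of $\mathcal U$ has infinite codimension. In case (b), for every fixed $(A_i)_{i\neq1}$, the set of $A_1$ with $A\notin\mathcal U$ has infinite codimension.*

A set has *infinite codimension* if, for every $q$, evaluation at some finite list of distinct pairs $(i,x)$ maps it into an algebraic subset of $L^N$ of codimension at least $q$.

**Theorem 3 (quasi-periodic case).** *For every $d\geq 2$ and every $r$, the set $\mathcal U\cap\mathcal C^r$ is $C^0$-open and $C^r$-dense, and its complement has infinite codimension. On $\mathcal U$ the spectrum is simple. Every $(\theta,A,p)$ with $A\in\mathcal U$ has a neighbourhood on which, for some $C,\gamma>0$ and all $j$,*
$$|\lambda_j(\theta',A',p')-\lambda_j(\theta'',A'',p'')|\le C\big(\|A'-A''\|_{C^0}+|p'-p''|+w_{A'}(|\theta'-\theta''|)\big)^\gamma. \tag{1}$$
*Here $w_{A'}$ is the modulus of continuity of $A'$. For non-ergodic frequencies, $\lambda_j$ denotes the integrated exponent.*

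For the last result, let $\Delta$ be a real symmetric $\ell\times\ell$ matrix whose nonzero off-diagonal entries define a connected graph on $\{1,\dots,\ell\}$. The path graph gives the usual strip. For potentials $v=(v_0,\dots,v_k)$, with $v_i:M\to\mathbb R^\ell$, put
$$A_i^{E,v}(x)=\begin{pmatrix}E-\Delta-\operatorname{diag}v_i(x)&-I\\ I&0\end{pmatrix}\in L=Sp_{2\ell}(\mathbb R).$$

**Theorem 4 (strips, all energies).** *In the quasi-periodic case there is a $C^0$-open set of $v$, dense in every $C^r$ topology, such that $A^{E,v}\in\mathcal U$ for all $E\in\mathbb R$. For these $v$, $\lambda_1>\dots>\lambda_\ell>0$ at every energy, and all exponents are locally Hölder in $E$.*

These theorems contain Theorems A, B and C of [BP]. The assumption $k\ge1$ is necessary, by Bochi's theorem [Bo]. I do not prove $C^r$-density for $r>0$ when (a), (b) and (c) all fail. That situation never occurs for rotations.

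The new ingredients are the genericity arguments of Sections 3, 4 and 7. Sections 5 and 6 derive simplicity and regularity from $A\in\mathcal U$. They follow known principles, but we give proofs in the form needed here.

## 2. Algebraic preliminaries

An *algebraic subgroup* of $L$ is a subgroup defined by real polynomial equations. Such subgroups satisfy the descending chain condition. We use the following facts from [Zi, §§2.1, 3.1, 3.2].

**(Z)** Let $H\subset L$ be algebraic and let $V$ be a rational representation. For the action of $H$ on a Grassmannian of $V$, or on $\mathrm{Prob}(\mathbb P(V))$, stabilizers are algebraic and orbits are locally closed. Consequently, a measurable map into either space that is equivariant under an $H$-valued cocycle over an ergodic action takes almost all its values in one orbit.

This applies to $\mathrm{Prob}(X)$ through the Plücker embeddings.

Let $Z$ be the group of scalar matrices in $L$. Since $GZ$ has index at most 2 in $L$, we have:

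$(*)$ If $H\supset Z$ is algebraic and $\mathrm{Lie}(H)\cap\mathfrak g=0$, then $H/Z$ is finite.

**Lemma 1.** *Suppose that $g_1,\dots,g_N\in G$ generate a Zariski dense subgroup of $G$. There is a polynomial $Q$ on $L^N$, nonzero at $(g_1,\dots,g_N)$, such that no tuple with $Q\ne0$ has a common invariant probability on $X$.*

*Proof.* First, $G$ preserves no probability on $X$. Indeed, every projective orbit of a unipotent matrix converges to a fixed point. By Poincaré recurrence, the support of a $G$-invariant probability is fixed pointwise by all unipotents, hence by $G$. But $G$ has no fixed point in $X$.

Next let $\Gamma\subset L$ be a subgroup such that $\mathrm{Ad}\,\Gamma$ is infinite and irreducible on $\mathfrak g$. Suppose that $\Gamma$ preserves a probability on $X$, with stabilizer $H$. Then $\mathrm{Lie}(H)\cap\mathfrak g$ is $\Gamma$-invariant. It is nonzero by $(*)$, so $H\supset G$, a contradiction.

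Since $\mathfrak g\otimes\mathbb C$ is simple, Burnside's theorem shows that $\mathrm{Ad}\,G$ spans $\mathrm{End}(\mathfrak g)$. By Zariski density, certain words in the $\mathrm{Ad}\,g_n$ form a basis of $\mathrm{End}(\mathfrak g)$. This is the nonvanishing of a determinant, and it forces irreducibility.

By Jordan's theorem there is $J\geq1$ such that $a^J$ and $b^J$ commute whenever $a,b$ lie in a finite subgroup of $GL(\mathfrak g)$. This identity fails on $\mathrm{Ad}\,G$, so it fails for two words $a,b$ in the $\mathrm{Ad}\,g_n$. A nonzero entry of $a^Jb^J-b^Ja^J$ forces the adjoint group to be infinite.

Let $Q$ be the product of this entry and the determinant, as functions of the tuple, with denominators cleared. ∎

Similar Zariski-openness statements are known; compare [BBCMVX, Proposition 3.7]. By Kuranishi [Ku], $G$ has a dense subgroup with two generators. We fix the resulting polynomial $Q_0$ on $L^2$. Since $G$ is connected, $Q_0\ne0$ on a dense subset of $G^2$.

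**Lemma 2.** *Let $A\in\mathcal U$, and let $(\rho,V)$ be a rational representation of $L$ in which $Z$ acts by scalars. Let $W(x)\subset V$ be a measurable family of subspaces with $\rho(A_i(x))W(x)\subset W(f_ix)$ almost everywhere for all $i$. Then $W(x)$ is $G$-invariant almost everywhere. The same holds if all the inclusions are reversed.*

*Proof.* Integrating dimensions shows that the inclusions are equalities almost everywhere. Put
$$\mathfrak s(x)=\{\zeta\in\mathfrak g:\ d\rho(\zeta)W(x)\subset W(x)\}.$$
This family is measurable and equivariant, so its dimension is almost everywhere constant.

If $0<\dim\mathfrak s<\dim\mathfrak g$, then $\delta_{\mathfrak s(x)}$ is an invariant family.

If $\mathfrak s=0$, use (Z) to write $W(x)=\rho(g(x))W_0$ with $g$ measurable. By $(*)$, the stabilizer of $W_0$ preserves a finitely supported probability $\kappa$ on $\mathbb P(\mathbb R^d)$. Then $g(x)\kappa$ is an invariant family.

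Both cases are excluded. Hence $\mathfrak s(x)=\mathfrak g$, and the lemma follows because $G$ is connected. ∎

The next lemma is an application of Zimmer's algebraic hull. It replaces the pinching hypothesis of [BP] and assumes nothing about the cocycles.

**Lemma 3.** *Suppose that a subfamily $(f_i)_{i\in I}$ preserves a probability $\mu'$ and is jointly ergodic for it. There is a measurable $C:M\to L$, depending only on $\mu'$ and $(f_i,A_i)_{i\in I}$, with the following property. Every family $m_x\in\mathrm{Prob}(X)$ that is $\mu'$-almost everywhere invariant under $(f_i,A_i)_{i\in I}$ has the form $m_x=C(x)\kappa$, with $\kappa$ constant.*

*Proof.* Choose an algebraic subgroup $H$ that is minimal with the following property: for some measurable $C$, the matrices $C(f_ix)^{-1}A_i(x)C(x)$, $i\in I$, lie in $H$ almost everywhere. Fix such a $C$.

Given $m$, (Z) yields $C(x)^{-1}m_x=h(x)\kappa$ with $h:M\to H$ measurable. Replacing $C$ by $Ch$ conjugates the cocycle into the algebraic group $\mathrm{Stab}_H(\kappa)$. By minimality this group is $H$. Hence $h(x)\kappa=\kappa$. ∎

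## 3. Proof of Theorem 2

Call a pair $(i,x)$ an *edge* from $x$ to $f_ix$, with *label* $A_i(x)$. A *test* consists of distinct edges $(i_1,x_1),\dots,(i_N,x_N)$ and a polynomial $P\not\equiv0$ on $L^N$ such that
$$P\big(A_{i_1}(x_1),\dots,A_{i_N}(x_N)\big)\ne0\ \Longrightarrow\ A\in\mathcal U.$$

One test implies $C^r$-density. Choose $C^r$ functions $\psi_n$ equal to 1 at $x_n$ and to 0 at the other points of $\{x_1,\dots,x_N\}$. In the analytic case use polynomials in an analytic embedding of $M$, or trigonometric polynomials on a torus. Replace $A_i$ by
$$\exp\Big(\sum_{n:\,i_n=i}\psi_n\zeta_n\Big)A_i,\qquad\zeta_n\in\mathrm{Lie}(L)\text{ small}.$$
The new labels fill a neighbourhood of the old ones, and $\{P=0\}$ is nowhere dense.

Moreover, $q$ tests on disjoint sets of edges confine the complement of $\mathcal U$ to codimension at least $q$. The same remarks apply when only $A_1$ varies.

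### Case (a)

Let $F$ be the free group on the indices $0,\dots,k$. Composing the maps $(x,u)\mapsto(f_ix,A_i(x)u)$ and their inverses defines $f_w$ and $A_w(x)$ for $w\in F$. For almost every $x\in\mathrm{Fix}f_w$, an invariant family satisfies $A_w(x)m_x=m_x$. Such loop matrices are used for positivity in [CDK1].

Let $w\ne1$ satisfy $\mu(\mathrm{Fix}f_w)>0$. Choose $u\in F$ not commuting with $w$, so that $u,w$ freely generate a free group. By recurrence, $\mathrm{Fix}f_w\cap f_u^{-n}\mathrm{Fix}f_w$ has positive measure for some $n\ge1$. Each point $x$ of this set is fixed by the noncommuting elements $w$ and $u^{-n}wu^n$.

The stabilizer of $x$ is the fundamental group of the graph formed by its orbit and the edges above. Since this group is nonabelian, at least two edges lie outside a spanning tree. They give loops $w_1,w_2\in F$ at $x$, each of which crosses exactly once some edge that the other does not cross.

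Since $F$ is countable, one pair $w_1,w_2$ has this property on a Borel set $Y$ of positive measure. Discarding a null set, we may assume that every neighbourhood of every point of $Y$ meets $Y$ in positive measure.

Fix $x\in Y$. As the labels vary, $(A_{w_1}(x),A_{w_2}(x))$ takes every value in $L^2$. After clearing denominators, $Q_0(A_{w_1}(x),A_{w_2}(x))$ is therefore a nonzero polynomial in finitely many labels.

Suppose it is nonzero for $A$. By continuity, $Q_0(A_{w_1}(y),A_{w_2}(y))\ne0$ on a subset of $Y$ of positive measure. There the two matrices have no common invariant probability, so $A\in\mathcal U$. We have constructed a test.

If $\mu$ has no atoms, $Y$ is infinite. The edge set attached to one point of $Y$ meets only finitely many of the others. So there are infinitely many disjoint tests.

### Case (b)

If $\mu$ has an atom, it is carried by a finite orbit and (a) holds. So assume that $\mu$ has no atoms.

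Fix $(A_i)_{i\ne1}$. Let $Y$ be the ergodic component, and let $C$ be given by Lemma 3 for the normalized restriction of $\mu$ to $Y$. **The map $C$ does not depend on $A_1$.**

By recurrence and Lusin's theorem, there are $n\ge1$ and a compact set $K\subset Y$ of positive measure such that:

* the first return time to $Y$ under $f_1$ equals $n$ on $K$;
* $C$ and $C\circ f_1^n$ are continuous on $K$;
* $K$ is the support of $\mu|_K$.

For every continuous $A_1$, the map
$$B(x)=C(f_1^nx)^{-1}A_1(f_1^{n-1}x)\cdots A_1(x)\,C(x) \tag{2}$$
is continuous on $K$.

If $A\notin\mathcal U$, Lemma 3 gives $\kappa$ with $B(x)\kappa=\kappa$ for almost every $x\in K$, hence for every $x\in K$. Thus $Q_0(B(x),B(x'))=0$ for all $x,x'\in K$.

The edges $(1,f_1^tx)$, with $x\in K$ and $0\le t<n$, are pairwise distinct because $n$ is a first return time. Each pair $x\ne x'$ therefore gives a test for $A_1$. Since $K$ is infinite, there are infinitely many disjoint tests.

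### Case (c)

We may assume that (a) fails, so that $f_0$ is not periodic on $\operatorname{supp}\mu$. Avila's theorem [Av, Theorem 1] states that, over such a homeomorphism, cocycles with positive integrated exponent are dense in $C^r(M,SL_2(\mathbb R))$. It does not require ergodicity.

After perturbing $A_0$, the exponent of $(f_0,A_0)$ is thus positive on an $f_0$-invariant set $Y$ of positive measure. Choose a measurable $C:Y\to SL_2(\mathbb R)$ whose columns span the Oseledets directions.

Let $\Phi\subset X$ be the fixed set of the diagonal group. It is finite, because the weights on $\mathbb R^2$, $\mathfrak{sl}_2$ and $\wedge^2\mathfrak{sl}_2$ are simple. Under the diagonalized cocycle, the iterates of every point of $X$ converge to $\Phi$. By Poincaré recurrence, any invariant family has $C(x)^{-1}m_x$ supported on $\Phi$ for almost every $x\in Y$.

Define $K$ and $B$ as in (2), and fix $x\in K$. If $A\notin\mathcal U$, then $B(x)\Phi\cap\Phi\ne\emptyset$, by continuity as before. This is a proper algebraic condition on $B(x)$, since $G$ is connected and fixes no point of $X$. It gives a test for $A_1$. ∎

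## 4. Openness and $C^0$-density over every base

### Openness

Invariant families correspond to probabilities on $M\times X$ that have marginal $\mu$ and are invariant under all the maps $(x,\xi)\mapsto(f_ix,A_i(x)\xi)$. If $A^{(n)}\to A$ uniformly, any weak limit of such measures for $A^{(n)}$ is such a measure for $A$. Hence the complement of $\mathcal U$ is closed.

### Density

By Theorem 2 with $r=0$, we may assume that (a) fails. For $i=0,1$, let $\mu=\int\mu_y^i\,dy$ be the ergodic decomposition for $f_i$. Since $f_i$ is almost everywhere aperiodic, almost every $\mu^i_y$ has no atoms.

Fix $A$ and a small ball $\mathcal B\subset\mathfrak g$ around 0. Put $g_0=I$, and choose $g_1,g_2\in\exp\mathcal B$ with $Q_0(g_1,g_2)\ne0$. We will conjugate $A_1$ by a map that oscillates rapidly among these three values.

**Step 1.** *There are compact sets $K_n^0,K_n^1,K_n^2$, disjoint for each $n$, such that $1_{K_n^s}\to1/3$ weakly in $L^2(\mu_y^i)$ for all $s$, for $i=0,1$, and for almost every $y$.*

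Take finite Borel partitions $\mathcal P_n$ with mesh tending to 0. Colour their cells independently and uniformly with the colours $0,1,2$. Let $D_n^s$ be the union of the cells of colour $s$. For $\psi\in C(M)$, independence gives
$$\mathbb E\int\Big|\int\psi\,(1_{D_n^s}-\tfrac13)\,d\mu_y^i\Big|^2dy\ \le\ \|\psi\|_\infty^2\int\sum_{D\in\mathcal P_n}\mu_y^i(D)^2\,dy.$$
The last integral tends to 0, since the components have no atoms. Pass to a subsequence along which it is summable for $i=0,1$.

Using a countable dense set of functions $\psi$, we obtain colourings for which $1_{D_n^s}\to1/3$ weakly in almost every $L^2(\mu_y^i)$. Now choose compact sets $K_n^s\subset D_n^s$ with $\mu(D_n^s\setminus K_n^s)<2^{-n}$. Then $\mu_y^i(D_n^s\setminus K_n^s)\to0$ for almost every $y$, which proves Step 1.

**Step 2.** *Let $i\in\{0,1\}$, and let $m^n$ be any sequence of families invariant under the single cocycle $(f_i,A_i)$. For every $\varphi\in C(X)$ and every $s$,*
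$$\int_{K_n^s}m_x^n(\varphi)\,d\mu-\frac13\int_M m_x^n(\varphi)\,d\mu\longrightarrow0. \tag{3}$$

Fix a typical component $\mu_y^i$ and apply Lemma 3 to it. All the functions $x\mapsto m_x^n(\varphi)$ lie in
$$\{x\mapsto(C(x)\kappa)(\varphi):\ \kappa\in\mathrm{Prob}(X)\}.$$
By dominated convergence, this set is a continuous image of $\mathrm{Prob}(X)$ in $L^2(\mu_y^i)$, so it is norm compact. A bounded weakly convergent sequence converges uniformly against a compact set. Hence (3) holds with $\mu_y^i$ in place of $\mu$.

Integrating in $y$ proves (3). No measurable dependence of $C$ on $y$ is needed.

**Step 3.** Choose continuous maps $\Psi_n:M\to\exp\mathcal B$ equal to $g_s$ on $K_n^s$. Let $A^{(n)}$ be the tuple obtained by replacing $A_1$ with
$$\Psi_n(f_1x)\,A_1(x)\,\Psi_n(x)^{-1}.$$
All these tuples are uniformly close to $A$ when $\mathcal B$ is small.

Suppose that every $A^{(n)}$ has an invariant family $m^n$. Then $m^n$ is invariant under $(f_0,A_0)$, and $\tilde m_x^n=\Psi_n(x)^{-1}m_x^n$ is invariant under $(f_1,A_1)$. Along a subsequence,
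$$\int m_x^n\,d\mu\to\kappa,\qquad\int\tilde m_x^n\,d\mu\to\tilde\kappa.$$
On $K_n^s$ we have $m_x^n(\varphi)=\tilde m_x^n(\varphi\circ g_s)$. Applying (3) to both sequences gives $\kappa=g_s\tilde\kappa$ for $s=0,1,2$.

Thus $\kappa=\tilde\kappa$ is invariant under $g_1$ and $g_2$, contradicting $Q_0(g_1,g_2)\ne0$. So some $A^{(n)}$ lies in $\mathcal U$. ∎

## 5. Simplicity on $\mathcal U$

We use Ledrappier's invariance principle [Le, Theorem 1]; see also [AV].

**(L)** Let $T$ be an invertible measure-preserving map of a Lebesgue space. Let $\mathscr B$ be a $\sigma$-algebra with $T^{-1}\mathscr B\subset\mathscr B$ whose iterates generate the full $\sigma$-algebra. Consider a $\mathscr B$-measurable linear cocycle, bounded with bounded inverse, all of whose exponents are equal. Then every invariant probability of the projective cocycle that projects to the base measure has a $\mathscr B$-measurable disintegration.

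Fix $A\in\mathcal U$. Write $\omega=(\alpha,\beta)$, where $\alpha=(\omega_n)_{n<0}$ and $\beta=(\omega_n)_{n\ge0}$. Let $E_1\oplus\dots\oplus E_s$ be the Oseledets splitting, with exponents $\chi_1>\dots>\chi_s$. Define flags $U$ and $S$ by
$$U_j=E_1\oplus\dots\oplus E_j,\qquad S_j=E_j\oplus\dots\oplus E_s.$$
The flag $U$ depends only on $(\alpha,x)$, and $S$ only on $(\beta,x)$. They take values in flag varieties $\mathcal F,\mathcal F'$ on which $G$ acts transitively. In the symplectic case these consist of flags stable under taking symplectic orthogonals.

**Step 1: the flags have Zariski dense distributions.** Let $\eta_x,\eta_x'$ be the laws of $U,S$ given $x$. Equivariance gives
$$\eta_x=\sum_ip_i\,A_i(f_i^{-1}x)\,\eta_{f_i^{-1}x},\qquad\eta'_x=\sum_ip_i\,A_i(x)^{-1}\eta'_{f_ix}.$$
In particular, $A_i(x)\operatorname{supp}\eta_x\subset\operatorname{supp}\eta_{f_ix}$.

Embed $\mathcal F$ in a projective space by the Plücker and Segre maps. Let $I_n(x)$ be the space of homogeneous polynomials of degree $n$ vanishing on $\operatorname{supp}\eta_x$. Then $I_n(f_ix)\subset A_i(x)\cdot I_n(x)$. By Lemma 2, $I_n(x)$ is $G$-invariant, so its elements vanish on all of $\mathcal F$.

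The same argument applies to $\eta'_x$. Hence, for almost every $x$, every set of full $\eta_x\times\eta'_x$-measure is Zariski dense in $\mathcal F\times\mathcal F'$.

**Step 2: a multiple exponent gives a measure invariant under loops of flags.** Suppose that $\dim E_j\ge2$. The projective cocycle on $\mathbb P(E_j)$ has an invariant probability over $p^{\mathbb Z}\times\mu$, by the Krylov–Bogolyubov argument. Let $m(\alpha,\beta,x)$ be its disintegration. Let $m^-$ and $m^+$ be its images in $\mathbb P(U_j/U_{j-1})$ and $\mathbb P(S_j/S_{j+1})$.

In a $(\beta,x)$-measurable orthonormal frame, the cocycle on $S_j/S_{j+1}$ satisfies the hypotheses of (L). So $m^+$ depends only on $(\beta,x)$. Applying (L) to $T^{-1}$ shows that $m^-$ depends only on $(\alpha,x)$.

If $s=1$, then $m=m^+=m^-$ depends only on $x$. It is then an invariant family, which is excluded. So $s\ge2$.

For transverse flags $(U,S)$, let
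$$\tau(U,S):U_j/U_{j-1}\to S_j/S_{j+1}$$
be the isomorphism that identifies both spaces with $U_j\cap S_j$. Fix a typical $x$ and drop it from the notation. For almost every $(\alpha,\beta)$,
$$\tau(U(\alpha),S(\beta))\,m^-(\alpha)=m^+(\beta).$$
By Fubini, choose $(\alpha_0,\beta_0)$ such that this relation holds at $(\alpha_0,\beta_0)$, at almost every $(\alpha,\beta_0)$, and at almost every $(\alpha_0,\beta)$. Let $U^0,S^0,E_i^0$ be the flags and Oseledets spaces at $(\alpha_0,\beta_0)$. Put $\kappa=m^-(\alpha_0)$, regarded as a measure on $\mathbb P(E_j^0)$.

For $\eta_x\times\eta_x'$-almost every $(U,S)$, the map
$$h(U,S)=\tau(U^0,S)^{-1}\,\tau(U,S)\,\tau(U,S^0)^{-1}\,\tau(U^0,S^0)\in GL(E_j^0)$$
preserves $\kappa$. The map $h$ is regular on the Zariski open set $O$ where the four pairs are transverse. The stabilizer of $\kappa$ is algebraic by (Z). By Step 1, $h(U,S)$ therefore preserves $\kappa$ for **every** $(U,S)\in O$.

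**Step 3: contradiction.** Take $[v]\in\operatorname{supp}\kappa$. Choose a basis adapted to $\bigoplus E_i^0$, symplectic if $L$ is, such that $v=e_1+e_2$ for two basis vectors $e_1,e_2\in E_j^0$. If $L$ is symplectic and $\chi_j=0$, choose it so that $e_2$ is the symplectic partner $e_1^*$ of $e_1$.

Embed $SL_2(\mathbb R)$ in $G$ as follows.

* If $L$ is not symplectic, let it act on $\langle e_1,e'\rangle$, where $e'$ is a basis vector in another Oseledets space.
* If $L$ is symplectic and $\chi_j\ne0$, do the same with $e'=e_1^*$.
* If $L$ is symplectic and $\chi_j=0$, take a basis vector $e'\in E_1^0$. Let it act on $\langle e_1,e'\rangle$, and contragrediently on $\langle e_1^*,e'^*\rangle$.

All other basis vectors are fixed. In the plane $\langle e_1,e'\rangle$, the flags $U^0,S^0$ determine the two coordinate axes. Apply to each flag an elementary unipotent of this $SL_2(\mathbb R)$, so that the axes $\langle e_1\rangle,\langle e'\rangle$ become $\langle e_1+te'\rangle,\langle e'+te_1\rangle$. For small $t\ne0$, the resulting pair $(U,S)$ lies in $O$.

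All the flags split along the indicated planes and the remaining basis vectors, so $h=h(U,S)$ is diagonal. The identity
$$(e_1+te')-t(e'+te_1)=(1-t^2)e_1$$
gives $he_1=ce_1$, where $c=(1-t^2)^{\pm1}$. The sign depends on which of $e_1,e'$ has the larger exponent. In the first two cases, $h$ fixes the other basis vectors of $E_j^0$. In the third, the same computation in the dual plane gives $he_2=c^{-1}e_2$, and the remaining vectors are fixed.

Thus $h$ is diagonal with positive entries and does not fix $[v]$. Every projective orbit of such a matrix converges to a fixed point. By recurrence, $h$ fixes $\operatorname{supp}\kappa$ pointwise. This contradiction proves that the spectrum is simple. ∎

## 6. Continuity and the Hölder estimate

If $L$ is not symplectic, let $V=\wedge^j\mathbb R^d$ with $1\le j<d$. If $L$ is symplectic, let $V\subset\wedge^j\mathbb R^d$ be the span of the isotropic decomposable $j$-vectors, with $1\le j\le d/2$.

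In both cases $V$ is irreducible under $G$, and the top exponent on $V$ is $\Lambda=\lambda_1+\dots+\lambda_j$. It suffices to treat these sums. Indeed,
$$\lambda_1+\dots+\lambda_d=\sum_ip_i\int\log|\det A_i|\,d\mu,$$
and symplectic spectra are symmetric. We omit the representation from the notation.

Let $\mathsf P$ be the Markov operator of the chain on $M\times\mathbb P(V)$ that moves $(x,[v])$ to $(f_ix,[A_i(x)v])$ with probability $p_i$. Let $\mathrm{Leb}$ be the rotation-invariant probability on $\mathbb P(V)$. Put
$$\varphi(x,[v])=\sum_ip_i\log\frac{|A_i(x)v|}{|v|},\qquad a_n=\int\mathsf P^n\varphi\;d(\mu\times\mathrm{Leb}).$$
The difference between $\int\log(|gv|/|v|)\,d\mathrm{Leb}$ and $\log\|g\|$ is bounded independently of $g$. Hence the Cesàro means of $a_n$ tend to $\Lambda$.

Averaging the iterates of $\mu\times\mathrm{Leb}$ now shows that every $(A,p)$ has a stationary measure $\eta$ with marginal $\mu$ and $\int\varphi\,d\eta=\Lambda$. The next argument is that of Furstenberg and Kifer [FK, Ki].

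**Lemma 4.** *If $A\in\mathcal U$, every stationary measure $\eta$ with marginal $\mu$ satisfies $\int\varphi\,d\eta=\Lambda$.*

*Proof.* Let
$$W(x)=\Big\{v\in V:\ \limsup_n\tfrac1n\log|A^n(\omega,x)v|<\Lambda\text{ for almost every }\omega\Big\}.$$
These subspaces form a measurable family, are proper almost everywhere, and satisfy $A_i(x)W(x)\subset W(f_ix)$. By Lemma 2 and irreducibility, $W(x)=0$ almost everywhere.

By the random ergodic theorem [Ki, Chapter I], for $\eta$-almost every $(x,[v])$ the sequence $\frac1n\log|A^n(\omega,x)v|$ has an almost sure limit independent of $\omega$. The $\eta$-integral of this limit is $\int\varphi\,d\eta$. The limit is at most $\Lambda$, and it cannot be smaller because $v\notin W(x)$. ∎

**End of the proof of Theorem 1.** Let $(A^{(n)},p^{(n)})\to(A,p)$ with $A\in\mathcal U$. Choose stationary measures with marginal $\mu$ that realize $\Lambda(A^{(n)},p^{(n)})$. Every weak limit is stationary for $(A,p)$ and has marginal $\mu$. The functions $\varphi$ converge uniformly, so Lemma 4 gives $\Lambda(A^{(n)},p^{(n)})\to\Lambda(A,p)$. ∎

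**Proof of Theorem 3.** Translations commute, so Theorems 1 and 2(a) give everything except (1). For (1) we use Le Page's contraction method [LP]; compare [BST, LCZ2].

Haar measure is the only stationary measure on the torus, because $\sum_ip_i\chi(\theta_i)\ne1$ for every nontrivial character $\chi$. So Lemma 4 applies to all stationary measures on $M\times\mathbb P(V)$.

Weak limits of the averaged laws of the chain are stationary, even when the initial point varies. Therefore
$$\frac1n\,\mathbb E\log\frac{|A^n(\omega,x)v|}{|v|}\to\Lambda\quad\text{uniformly in }(x,[v]).$$
Apply the same argument on $\wedge^2V$. The corresponding upper limit is uniformly at most the top exponent of $\wedge^2V$, which is at most $2\Lambda-(\lambda_j-\lambda_{j+1})<2\Lambda$.

Let $\delta(u,v)=|u\wedge v|/(|u||v|)$. It follows that for some $N$ the variable
$$R=\log\frac{\delta(A^N(\omega,x)u,\,A^N(\omega,x)v)}{\delta(u,v)}$$
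satisfies $\mathbb ER\le-1$ for all $x$ and all $[u]\ne[v]$.

Throughout a neighbourhood of $(\theta,A,p)$ we still have $\mathbb ER\le-1/2$ and $|R|\le K$, for some constant $K$. For small $b\in(0,1)$, this gives $\mathbb Ee^{bR}\le1-b/2+b^2K^2<1$. By the Markov property and $\delta\le\delta^b$,
$$\sup_{x,u,v}\mathbb E\,\delta(A^n(\omega,x)u,\,A^n(\omega,x)v)\le Ce^{-cn} \tag{4}$$
uniformly on that neighbourhood.

Since $\mu$ is invariant under each $f_i$,
$$a_{n+1}-a_n=\sum_ip_i\int\big[\mathsf P^n\varphi(f_ix,[A_i(x)v])-\mathsf P^n\varphi(f_ix,[v])\big]\,d(\mu\times\mathrm{Leb}).$$
The function $\varphi$ is uniformly Lipschitz in $[v]$. So (4) gives $|a_{n+1}-a_n|\le Ce^{-cn}$, and hence $|a_n-\Lambda|\le Ce^{-cn}$, throughout the neighbourhood.

Let $\varepsilon$ be the quantity in parentheses in (1). We have $w_{A'}(nt)\le n\,w_{A'}(t)$. Comparing products factor by factor therefore gives $|a_n'-a_n''|\le C_1^{n+1}\varepsilon$, for a uniform $C_1>1$. Thus
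$$|\Lambda'-\Lambda''|\le2Ce^{-cn}+C_1^{n+1}\varepsilon\quad\text{for all }n.$$
Taking $n=\lfloor\log(1/\varepsilon)/(2\log C_1)\rfloor$ proves (1). ∎

## 7. Proof of Theorem 4

For symmetric $S$ and arbitrary $B$, both $\ell\times\ell$, put
$$N^+(S)=\begin{pmatrix}0&S\\0&0\end{pmatrix},\quad N^-(S)=\begin{pmatrix}0&0\\S&0\end{pmatrix},\quad H(B)=\begin{pmatrix}B&0\\0&-B^t\end{pmatrix},\quad R=\begin{pmatrix}-\Delta&-I\\I&0\end{pmatrix}.$$
The admissible labels are $\exp(N^+(D))R$ with $D$ diagonal. The following computation is in the spirit of [GM].

**Lemma 5.** *For every $n_0$, the elements $\mathrm{Ad}(R^{-n})N^+(D)$, with $n\ge n_0$ and $D$ diagonal, generate $\mathfrak{sp}_{2\ell}(\mathbb R)$.*

*Proof.* Let $\mathfrak h$ be the Lie algebra they generate. Then $\mathrm{Ad}(R^{-1})\mathfrak h\subset\mathfrak h$, and equality holds by dimension. So $\mathfrak h$ contains $N^+(D)$ and $\mathrm{Ad}(R^{-1})N^+(D)=-N^-(D)$. We use the relations
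$$[N^+(S),N^-(S')]=H(SS'),\qquad[H(B),N^+(S)]=N^+(BS+SB^t).$$
The first gives $H(D)\in\mathfrak h$. Since
$$\mathrm{Ad}(R)H(D)=-H(D)-N^+(D\Delta+\Delta D),$$
we obtain $N^+(e_{aa}\Delta+\Delta e_{aa})\in\mathfrak h$, where the $e_{ab}$ are the matrix units.

For $b\ne a$, bracketing this element with $H(e_{bb})$ gives $\Delta_{ab}N^+(e_{ab}+e_{ba})$. A further bracket with $N^-(e_{bb})$ gives $\Delta_{ab}H(e_{ab})$. Since the graph of $\Delta$ is connected, $\mathfrak h$ contains every $H(B)$. Brackets with $N^\pm(I)$ now give every $N^\pm(S)$. ∎

**A test with Schrödinger labels.** Some frequency has infinite order; say it is $\theta_0$. Fix $x$ and put $x_n=x+n\theta_0$. Let $w_n$ be the word corresponding to $f_1^{-1}f_0^{-n}f_1f_0^n$, which is a loop at every point.

Label the distinct edges $(1,x_n)$, $n\ge1$, by $\exp(N^+(D_n))R$. Label all other edges by $R$. Then
$$A_{w_n}(x)=R^{-n-1}\exp(N^+(D_n))\,R^{n+1}.$$

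We choose the $D_n$ inductively so that finitely many of these matrices generate a Zariski dense subgroup of $G$. Suppose that those chosen so far generate a group whose Zariski closure $\Gamma$ is proper. By Lemma 5, there are a later index $n$ and a diagonal $D_n$ with $\mathrm{Ad}(R^{-n-1})N^+(D_n)\notin\mathrm{Lie}(\Gamma)$. Set the skipped $D$'s equal to 0.

An algebraic group containing a unipotent element contains its one-parameter subgroup. So the dimension of the closure increases, and the process stops at some index $N$.

Apply Lemma 1 to $A_{w_1}(x),\dots,A_{w_N}(x)$. Compose the resulting polynomial with these loop matrices, now regarded as functions of arbitrary admissible labels. We obtain a finite set of edges $\mathcal E$ and a nonzero polynomial $P$ on $\mathbb R^q$, with $q=\ell|\mathcal E|$.

Let $y\in\mathbb R^q$ list the values of $v$ on $\mathcal E$, and put $\mathbf 1=(1,\dots,1)$. As in case (a) of Section 3,
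$$P(E\mathbf 1-y)\ne0\ \Longrightarrow\ A^{E,v}\in\mathcal U.$$

**Eliminating the energy.** Choose a translate $\mathcal E'$ of $\mathcal E$ disjoint from $\mathcal E$. The same implication holds for the list $y'$ of values of $v$ on $\mathcal E'$. If $A^{E,v}\notin\mathcal U$ for some $E$, then $(y,y')$ lies in
$$\Sigma=\{(E\mathbf 1-z,\ E\mathbf 1-z'):\ E\in\mathbb R,\ P(z)=P(z')=0\}\subset\mathbb R^{2q}.$$
This set is semialgebraic of dimension at most $1+2(q-1)=2q-1$. Its closure is therefore nowhere dense.

The condition $(y,y')\notin\overline\Sigma$ is $C^0$-open in $v$. It is $C^r$-dense, by interpolation with trigonometric polynomials. For such $v$ we have $A^{E,v}\in\mathcal U$ at every energy. Theorem 3 and the symmetry of symplectic spectra give the remaining assertions. ∎

## References

[Av] A. Avila, *Density of positive Lyapunov exponents for $SL(2,\mathbb R)$-cocycles*, J. Amer. Math. Soc. 24 (2011).

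[AV] A. Avila, M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).

[BBCMVX] M. Bessa, J. Bochi, M. Cambrainha, C. Matheus, P. Varandas, D. Xu, *Positivity of the top Lyapunov exponent for cocycles on semisimple Lie groups over hyperbolic bases*, arXiv:1611.10158.

[BF] U. Bader, A. Furman, *Boundaries, rigidity of representations, and Lyapunov exponents*, arXiv:1404.5107; *Lyapunov spectrum via boundary theory I*, arXiv:2504.09731.

[Bo] J. Bochi, *Genericity of zero Lyapunov exponents*, Ergodic Theory Dynam. Systems 22 (2002).

[BP] J. Bezerra, M. Poletti, *Random product of quasi-periodic cocycles*, arXiv:1907.00815.

[BST] J. Bezerra, A. Sánchez, E. H. Y. Tall, *Analyticity of the Lyapunov exponents of random products of quasi-periodic cocycles*, arXiv:2111.00683.

[CDK1] A. Cai, P. Duarte, S. Klein, *Furstenberg theory of mixed random-quasiperiodic cocycles*, arXiv:2201.04745.

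[CDK2] A. Cai, P. Duarte, S. Klein, *Random compositions of quasiperiodic cocycles*, arXiv:2611.21556.

[EM] A. Eskin, C. Matheus, *Semisimplicity of the Lyapunov spectrum for irreducible cocycles*, arXiv:1309.0160.

[FK] H. Furstenberg, Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983).

[GM] I. Gol'dsheid, G. Margulis, *Lyapunov indices of a product of random matrices*, Russian Math. Surveys 44 (1989).

[GR] Y. Guivarc'h, A. Raugi, *Products of random matrices: convergence theorems*, Contemp. Math. 50 (1986).

[Ki] Y. Kifer, *Ergodic Theory of Random Transformations*, Birkhäuser, 1986.

[Ku] M. Kuranishi, *On everywhere dense imbedding of free groups in Lie groups*, Nagoya Math. J. 2 (1951).

[LCZ1] Z. Liu, D. Chen, Y. Zheng, *Lyapunov positivity and monodromy criteria for moving-law random–quasiperiodic cocycles*, arXiv:2610.06907.

[LCZ2] Z. Liu, D. Chen, Y. Zheng, *Exponential deviations and Hölder continuity for moving-law mixed cocycles*, arXiv:2611.06379.

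[Le] F. Ledrappier, *Positivity of the exponent for stationary sequences of matrices*, Lecture Notes in Math. 1186 (1986), 56–73.

[LP] É. Le Page, *Régularité du plus grand exposant caractéristique des produits de matrices aléatoires indépendantes et applications*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989).

[PV] M. Poletti, M. Viana, *Simple Lyapunov spectrum for certain linear cocycles over partially hyperbolic maps*, arXiv:1610.05294.

[Ta] E. H. Y. Tall, *Analyticity of Lyapunov exponents for mixed Markov quasi-periodic cocycles*, arXiv:2608.01569.

[WXZ] D. Wang, D. Xu, Q. Zhou, *Hyperbolicity for one-frequency analytic quasi-periodic (Hermitian)-symplectic cocycles*, arXiv:2503.15281.

[Zi] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
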